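\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\cA}{\mathcal A}
\newcommand{\bA}{\overline{\mathcal A}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\Mb}{M_{\mathfrak b}}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Higher symmetries of conformally invariant operators]
{Higher symmetries of all conformally invariant operators on conformally flat manifolds}
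\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On conformally flat manifolds of dimension at least 3 we determine the
local symmetries, of all orders, of every conformally invariant linear
operator between irreducible tensor or spinor bundles. The conformal
Killing fields generate all symmetries precisely when the symbol of the
operator is injective. Modulo gauge they do so for every operator, with
one family of exceptions. This is the family of the Maxwell and linearised
Bach operators, for which we find all the additional symmetries. The
symmetry algebra is identified in every case, and for determined elliptic
operators we give a formula for its decomposition under the conformal algebra.
\end{abstract}

\maketitle

\section{Introduction}

A differential operator $S$ is a symmetry of a differential operator $P$
if $PS=S'P$ for some $S'$. When $P$ is conformally invariant, Lie
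derivatives along conformal Killing fields are symmetries, and so are
their compositions. The basic question is whether there are any others.

For the Laplacian on $\mathbb R^n$, $n\geq3$, Eastwood \cite{Ea} showed
that there are none, apart from trivial ones. Eastwood and Leistner
\cite{EL} treated $\Delta^2$, and Gover and \v Silhan \cite{GS} treated all
the conformal powers of the Laplacian (the GJMS operators). The last
result was recovered by Michel \cite{Mi1} through quantization, and
refined by Levasseur and Stafford \cite{LS}, who identified the symmetry
algebra of $\Delta^k$ with a ring of differential operators and with a
primitive quotient of $U(\mathfrak{so}_{n+2})$.

Gover and \v Silhan also constructed symmetries for any conformally
invariant operator between irreducible bundles, but they proved
completeness only for the GJMS operators. Beyond the scalar case,
classifications have been obtained for particular equations. Michel
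\cite{Mi2} treated the Dirac operator in even dimensions. Pohjanpelto and
Anco \cite{PA} treated the massless fields on four-dimensional Minkowski
space. There one meets chiral symmetries, which exchange the two
helicities; see \cite{ABB} for those of second order and their expression
through potentials. For the analogous fields in higher even dimensions,
the singletons, Bekaert and Grigoriev \cite{BeGr} constructed an algebra
of symmetries and argued that it is complete, noting that their argument
is not a rigorous proof.

In this article we answer the question for all conformally invariant
operators between irreducible bundles, in every dimension $n\geq 3$ and
every signature. Theorem \ref{main} says that the conformal Killing fields
generate all symmetries if and only if the symbol is injective. This
covers the GJMS operators, all odd powers of the Dirac operator, the
elliptic higher spin operators, and the self-dual singletons; for the
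last of these it proves the completeness proposed in \cite{BeGr}. The
other operators have gauge freedom. Theorem \ref{gauge} says that modulo
gauge the same conclusion holds, except for one family in even dimensions.
The algebras are described in Theorems \ref{alg}, \ref{mult} and
\ref{maxwell}.

The proof has two parts. We first show that a symmetry with arbitrary
smooth coefficients is governed by an $\ad$-finite endomorphism of a
module of highest weight type. The use of such endomorphisms follows
\cite{LS}, where the scalar case with polynomial coefficients is studied.
The step which removes the dependence on the particular operator is a
nilpotency argument in Section \ref{class}; it takes the place of the
determinant calculation in \cite{GS}. We then decide which $\ad$-finite
endomorphisms come from the enveloping algebra. This is an instance of
Kostant's problem \cite{Jo,Ma}, and we treat it by the methods of
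Bernstein and Gelfand \cite{BG}.

\section{The main theorems}

\subsection{Symmetries, triviality and gauge}
The results are local, and all notions used are conformally invariant. So
we work on a connected open subset $\Omega$ of a pseudo-Euclidean space
of dimension $n\geq3$; the results then hold on each connected conformal
chart of a conformally flat manifold. Differential operators are linear,
of finite order, and have smooth complex coefficients. An
\emph{irreducible bundle} $V$ is one whose fibre $\V$ is an irreducible
complex representation of $\mathfrak{co}(n)$. Spinors and arbitrary
conformal weights are allowed.

The complexified conformal Killing fields form the Lie algebra
$\g=\mathfrak{so}(n+2,\C)$, which acts on sections by Lie derivatives
$\cL_X$. We put $U=U(\g)$. Throughout, $P:V\to W$ is an operator of
positive order between irreducible bundles which commutes with this action.

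A symmetry $S:V\to V$ of $P$ is \emph{trivial} if $S=BP$ for some
operator $B$. We write $\cA(P)$ for the algebra of symmetries modulo
trivial ones. Lie differentiation extends to a homomorphism
\[
\pi:U\to\cA(P).
\]
On tensor bundles its image is spanned by the universal symmetries of
\cite[Section 4]{GS}, that is, by strings of double-D operators contracted
with parallel tractors.

\begin{definition}
A \emph{gauge generator} is an operator $K$ from functions to $V$ with
$PK=0$. An operator $Q$ from $V$ to functions is \emph{gauge invariant}
if $QK=0$ for every gauge generator $K$. A symmetry $S$ is \emph{pure
gauge} if for each gauge invariant $Q$ there is $B$ with $QS=BP$.
\end{definition}

We shall see that the pure gauge symmetries form an ideal in $\cA(P)$. The
quotient is denoted by $\bA(P)$. If the symbol of $P$ is injective then
there are no non-zero gauge generators, and $\bA(P)=\cA(P)$.

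\subsection{The conformally invariant operators}\label{list}
Let $m=\lfloor n/2\rfloor$. We always add $\rho$, the half sum of the
positive roots of $\g$, to highest weights. We write $V=V(a|b)$ if the
highest weight of $\V^*$, so shifted, is $(a|b)=(a|b_1,\dots,b_m)$. Here
$b$ is a regular dominant integral weight of $\mathfrak{so}(n)$, and
densities of weight $w$ have $a=w+n/2$. For even $n$ put
$b^*=(b_1,\dots,b_{m-1},-b_m)$.

Each regular dominant integral weight $\la=(x_0,\dots,x_m)$ of $\g$
determines a Bernstein--Gelfand--Gelfand (BGG) complex
$V_0\to V_1\to\dots\to V_n$, with $V_0=V(\la)$. For $\la=\rho$ this is the
de Rham complex. The $V_i$ are irreducible, except that
$V_m=V_+\oplus V_-$ when $n=2m$.

For $n=2m$ we label the nodes of the Dynkin diagram by
$J=\{1,\dots,m-1,+,-\}$. The reflection $s_j$, $j\leq m-1$, exchanges
$x_{j-1}$ and $x_j$, and $s_\pm$ replaces $(x_{m-1},x_m)$ by
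$\pm(x_m,x_{m-1})$. Then $V_i=V(w_i\la)$, where
\[
w_i=s_1\cdots s_i,\qquad w_\pm=w_{m-1}s_\pm,\qquad
w_{n-i}=w_{m-1}s_+s_-\,s_{m-1}\cdots s_{i+1}
\]
for $0\leq i\leq m-1$. The bundles $V_i$ and $V_{n-i}$ have equal rank.

Up to non-zero multiples, the following is the complete list of operators
$P$ \cite{BC,ES,STV}.
\begin{enumerate}
\item[(I)] $n$ odd, $2a\in\Z_{>0}$, $a-b_1\notin\Z$: an operator
$V(a|b)\to V(-a|b)$.
\item[(II)] $n$ even, $a=|b_i|>0$ for some $i$: an operator
$V(a|b)\to V(-a|b^*)$.
\item[(III)] The BGG operators $V_i\to V_{i+1}$. For $n=2m$ those involving
$V_m$ are split into $V_{m-1}\to V_\pm$ and $V_\pm\to V_{m+1}$.
\item[(IV)] $n=2m$, $0\leq i\leq m-1$: a long operator $V_i\to V_{n-i}$.
\end{enumerate}
The GJMS operators and the odd powers of the Dirac operator occur in (I),
in (II), and in (IV) with $i=0$. The self-dual singleton equations of spin
at least 1 are among the operators $V_\pm\to V_{m+1}$.

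We say that $P$ is of \emph{Maxwell type} if it is the case $i=m-1$ of
(IV). Examples are $d{*}d$ on $(m-1)$-forms and, in dimension four, the
linearised Bach operator and its higher spin analogues.

\subsection{Classification of symmetries}

\begin{theorem}\label{main}
The following conditions on $P$ are equivalent.
\begin{enumerate}
\item[(a)] The map $\pi:U\to\cA(P)$ is surjective.
\item[(b)] The symbol of $P$ is injective at non-null covectors.
\item[(c)] For each $r$, the symmetries of order at most $r$ span a finite
dimensional subspace of $\cA(P)$.
\end{enumerate}
They hold exactly for the operators of types {\rm(I)} and {\rm(II)} and for
those with domain $V_0$, $V_+$ or $V_-$.
\end{theorem}

\begin{theorem}\label{gauge}
The map $U\to\bA(P)$ is surjective unless $P$ is of Maxwell type. If $P$
is of Maxwell type, then $\bA(P)$ is the direct sum of the image of $U$
and two simple infinite dimensional $U$-bimodules.
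\end{theorem}

The two extra summands consist of chiral symmetries. They exchange the
self-dual and anti-self-dual parts of the field strength.

\subsection{Algebraic structure}
Let $L(\nu)$ be the simple module with shifted highest weight $\nu$. For
$n=2m$ and $j\in J$ put $I_j=\Ann L(s_j\la)$.

\begin{theorem}\label{alg}
\begin{enumerate}
\item[(i)] For $P$ of type {\rm(I)} or {\rm(II)}, $\cA(P)$ is the quotient
of $U$ by the unique maximal ideal having the infinitesimal character of $V$.
\item[(ii)] For $P:V_0\to V_1$ we have $\cA(P)\cong\End(L(\la)^*)$.
\item[(iii)] Let $n=2m$. The algebra $\bA(P)$ is anti-isomorphic to $U/I_j$
for $P:V_{j-1}\to V_{n-j+1}$ with $1\leq j\leq m-1$. It is anti-isomorphic
to $U/I_\pm$ for $P:V_\pm\to V_{m+1}$ and for $P:V_{m-1}\to V_\mp$. Each
$U/I_j$ has exactly one non-zero proper ideal, with quotient $\End L(\la)$.
\item[(iv)] For the remaining BGG operators every symmetry is pure gauge.
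\end{enumerate}
\end{theorem}

The only case left, that of Maxwell type, is described in Theorem
\ref{maxwell}. Note that the ideals are specified here by their position in
the primitive spectrum. We do not give generators for them, as is done for
densities in \cite{GS}.

Put $\g_0=\mathfrak{co}(n,\C)\subset\g$, and let $\g$ act on $\cA(P)$ by
commutators.

\begin{theorem}\label{mult}
Suppose that the symbol of $P$ is invertible at non-null covectors. Then
$\cA(P)$ is a direct sum of finite dimensional irreducible $\g$-modules
$F$, and $F$ occurs with multiplicity
\begin{equation}\label{formula}
\dim\Hom_{\g_0}(F\otimes\V,\V)-\dim\Hom_{\g_0}(F\otimes\W,\V).
\end{equation}
\end{theorem}

For example, let $P=\Delta^k$. The module $F$ has $\mathfrak{so}(n)$-fixed
vectors only if it is given by a Young diagram with two rows $x\geq y\geq0$.
The dilation then acts on these vectors with the simple eigenvalues
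$x-y,x-y-2,\dots,y-x$. So \eqref{formula} is $1$ if
$x-y\in\{0,2,\dots,2k-2\}$ and $0$ otherwise. This recovers the list of
generalised conformal Killing tensors in \cite{GS}.

\section{Generalised Verma modules}\label{verma}

\subsection{The module of an operator}
Write $\g=\g_{-1}\oplus\g_0\oplus\g_1$, where $\g_{-1}$ consists of the
translations, and put $\mathfrak p=\g_0\oplus\g_1$. Let
$M(V)=\C[\partial_1,\dots,\partial_n]\otimes\V^*$ be the space of constant
coefficient operators from $V$ to functions. It is dual to the jets of
sections at the origin, so $\g$ acts on it by $X\cdot Q=-(Q\cL_X)|_0$, the
coefficients being frozen at $0$. This is the generalised Verma module
$U\otimes_{U(\mathfrak p)}\V^*$, an object of the parabolic category
$\cO^{\mathfrak p}$.

Choose the basis $\xi_i$ of $\g_{-1}$ with $\xi_i\cdot Q=\partial_iQ$, and
identify $R=U(\g_{-1})=\C[\xi]$ with $\C[\partial]$. The element
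corresponding to $\Delta$ is the quadratic form $q$. Subquotients of $M(V)$
are finitely generated $R$-modules, graded by order, and $\g_j$ has degree
$-j$.

The operator $P$ has constant coefficients and is homogeneous. The map
$Q\mapsto QP$ is a $\g$-homomorphism $M(W)\to M(V)$. We put
\[
N=M(V)/M(W)P,\qquad T=\text{the $R$-torsion submodule of }N .
\]
The words \emph{torsion} and \emph{rank} always refer to $R$. We record
three elementary facts.

First, $(\ad c)^3X=0$ for $c\in R$ and $X\in\g$. Hence the torsion
submodule of a $\g$-module is a $\g$-submodule.

Second, if $Y$ is torsion then so is $F\otimes Y$ for every finite
dimensional $\g$-module $F$, since it has an $R$-filtration with factors $Y$.

Third, the fibre of $N$ at a covector is the cokernel of the transposed
symbol there. The non-null complex covectors form one dense orbit of the
complex linear conformal group. So condition (b) of Theorem \ref{main}
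holds if and only if $N=T$.

\subsection{Composition factors}
Put $M_i=M(V_i)$, and let $L_i$ be its simple quotient. For $n=2m$ put
$L_m=L_+\oplus L_-$, and put $L_{n+1}=0$. We use the following known
results \cite{Le,BC,STV}.

\begin{proposition}\label{known}
In cases {\rm(I)} and {\rm(II)}, $M(V)$ and $M(W)$ are the only generalised
Verma modules in their block. For regular dominant integral $\la$ the $M_i$
(with $M_m$ split into $M_\pm$ if $n=2m$) are the only ones, and the BGG
sequence
\[
0\to M_n\to\dots\to M_1\to M_0\to L_0\to0
\]
is exact, with $L_0=L(\la)$ finite dimensional. If $n=2m$, then in the
Grothendieck group
\begin{align*}
[M_i]&=[L_i]+[L_{i+1}] &&(m<i\leq n),\\
[M_\pm]&=[L_\pm]+[L_{m+1}],\\
[M_i]&=[L_i]+[L_{i+1}]+[M_{n-i}] &&(0\leq i<m).
\end{align*}
\end{proposition}

Let $n=2m$. For $i>m$ the module $L_i$ embeds in $M_{i-1}$, so it is
torsion free. Comparing ranks in the last formula shows that the other
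simple modules are torsion. Thus \emph{the simple torsion modules in the
block are $L_0$ and the $L_j$, $j\in J$}. The latter are infinite dimensional.

\begin{lemma}\label{table}
The module $T$ is as follows. We have $N=T$ exactly in the first four rows.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l}
$P$ & $T$\\ \hline
types {\rm(I)}, {\rm(II)} & $L(a|b)$\\
$V_0\to V_1$ & $L_0$\\
$V_0\to V_n$ & top $L_0$, socle $L_1$, length two\\
$V_\pm\to V_{m+1}$ & $L_\pm$\\ \hline
$V_i\to V_{n-i}$, $n=2m$, $1\leq i\leq m-2$ & $L_{i+1}$\\
$V_{m-1}\to V_\pm$ & $L_\mp$\\
Maxwell type & $L_+\oplus L_-$\\
all other BGG operators & $0$
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
In cases (I) and (II) the module $M(W)$ has the lowest highest weight in
its block, so it is simple and embeds in $M(V)$. The ranks agree, so $N$ is
torsion. Hence $M(W)$ is not a composition factor of $N$, and $N=L(a|b)$.
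The next three rows are immediate from Proposition \ref{known}. In the last
row $N$ is a non-zero submodule of $M_{i-1}$, by exactness.

Now let $n=2m$, and let $Z_i$ be the image of $M_{i+1}$ in $M_i$. Exactness
and induction give $[Z_i]=[L_{i+1}]+[L_{n-i}]$ for $0\leq i<m$. For
$i\geq1$ the quotient $M_i/Z_i\cong Z_{i-1}$ is non-zero and torsion free.

Let $P$ be a long operator on $V_i$, $i\geq1$. The image of $M_{n-i}$ lies
in $Z_i$, because there is no operator $V_{i-1}\to V_{n-i}$ in the list.
This image has $L_{n-i}$ as a factor and has no torsion factor. So the
quotient of $Z_i$ by it is $T$, and $[T]=[L_{i+1}]$.

The maps $M_\pm\to M_{m-1}$ are injective, because $M_\pm$ has length two
and its top is torsion. For $P:V_{m-1}\to V_\pm$ it follows that
$T=Z_{m-1}/M_\pm=L_\mp$. It also follows that an operator of Maxwell type
is a multiple of the composition through $V_+$, and also of that through
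$V_-$. Therefore $M_\pm\to M_{m-1}$ induces an embedding
\begin{equation}\label{iota}
\iota_\pm:L_\pm\to N,
\end{equation}
and $T=L_+\oplus L_-$.
\end{proof}

\section{A construction of symmetries}\label{cons}

Let $D$ be the ring of scalar differential operators on $\Omega$. It is a
free right $R$-module. For a subquotient $Y$ of $M(V)$ put
\[
\wt Y=D\otimes_RY=C^\infty(\Omega)\otimes Y,\qquad E(Y)=\End_D(\wt Y).
\]
The element $\partial_i\in D$ acts on $\wt Y$ as $\partial_i+\xi_i$. So an
element of $E(Y)$ is a family $\si(x)\in\End_\C Y$, $x\in\Omega$, such that
$\si(\cdot)v\in C^\infty(\Omega)\otimes Y$ for all $v\in Y$ and
\begin{equation}\label{flat}
\partial_i\si=[\si,\xi_i].
\end{equation}
Composition is pointwise. A polynomial solution of \eqref{flat} is
determined by its value at $0$.

For $\g$-modules $Y,Y'$ let $\cH(Y,Y')$ be the $U$-bimodule of linear maps
$Y\to Y'$ that lie in a finite dimensional $\ad\g$-stable subspace. As
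$\ad\g_{-1}$ is nilpotent on such a subspace, each $h\in\cH(Y,Y)$ gives a
polynomial solution
\begin{equation}\label{sh}
\si_h(x)=\exp\bigl(-\ad(x^i\xi_i)\bigr)h
\end{equation}
of \eqref{flat}. The map $h\mapsto\si_h$ is an injective homomorphism
$\cH(Y,Y)\to E(Y)$. Let $u\mapsto u^t$ be the anti-automorphism of $U$
which is $-1$ on $\g$.

\begin{lemma}\label{dict}
Right composition $Q\mapsto QS$ gives an anti-isomorphism $\cA(P)\to E(N)$,
which takes $\pi(u)$ to $\si_{u^t}$. Every element of $E(N)$ preserves
$\wt T$, and $\bA(P)$ is anti-isomorphic to the image of the restriction map
$E(N)\to E(T)$.
\end{lemma}

\begin{proof}
The module $\wt N$ consists of all operators $Q$ from $V$ to functions,
modulo those of the form $BP$. An operator $S$ is a symmetry if and only if
$Q\mapsto QS$ descends to $\wt N$, and it is trivial if and only if the
induced map is zero. Every endomorphism of $\wt N$ lifts to the free module
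$D\otimes\V^*$, so it arises from some $S$. For $X\in\g$, the endomorphisms
$Q\mapsto-Q\cL_X$ and $\si_X$ are polynomial and agree at $0$, so they are
equal. This proves the first statement.

In the same way the maps $Q\mapsto QK$, with $K$ a gauge generator, are
exactly the $D$-homomorphisms $\wt N\to D$. Each of them kills $\wt T$,
since $D$ is a torsion free left $R$-module. Conversely $N/T$ embeds in some
$R^l$, so $\wt N/\wt T$ embeds in $D^l$. Thus $\wt T$ is the common kernel
of these homomorphisms. It is therefore preserved by $E(N)$, and it consists
of the classes of gauge invariant operators. So a symmetry is pure gauge
exactly when it acts as zero on $\wt T$.
\end{proof}

In particular every $h\in\cH(N,N)$ yields a symmetry of $P$, through
\eqref{sh}. There is a second construction when the symbol is not injective.

\begin{lemma}\label{infinite}
If condition {\rm(b)} of Theorem \ref{main} fails, then so do {\rm(a)} and
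{\rm(c)}.
\end{lemma}

\begin{proof}
As $N\neq T$, there is a gauge generator $K\neq0$ with constant
coefficients. Choose $\ell\in\V^*$ with $\ell K\neq0$. For
$f\in C^\infty(\Omega)$ the operator $S_f=K\circ f\ell$ satisfies $PS_f=0$,
so it is a symmetry. If it is trivial then $K\circ f\circ\ell K=S_fK=0$, and
taking principal symbols gives $f=0$. So $C^\infty(\Omega)$ embeds in
$\cA(P)$ by operators of bounded order. Its dimension is uncountable, while
that of $U$ is countable.
\end{proof}

\section{Classification of leading terms of symmetries}\label{class}

We now show that, on torsion modules, \eqref{sh} gives every endomorphism.
Let $E_r(Y)$ consist of those $\si\in E(Y)$ with
$\si(x)Y_d\subset\bigoplus_{e\leq d+r}Y_e$ for all $d$ and $x$. The module
$Y$ has finitely many homogeneous generators over $R$, and
$\si\xi_i=(\partial_i+\xi_i)\si$. Hence $E(Y)=\bigcup_rE_r(Y)$, and
$E_r(Y)=0$ for $r\ll0$. A symmetry of order at most $r$ gives an element of
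$E_r(N)$.

\begin{theorem}\label{finite}
Let $Y$ be a torsion subquotient of $M(V)$. Suppose that $Y$ is finite
dimensional, or that it has no non-zero finite dimensional $\g$-submodule.
Then each $E_r(Y)$ is finite dimensional, and $h\mapsto\si_h$ is an
isomorphism $\cH(Y,Y)\to E(Y)$.
\end{theorem}

\begin{proof}
If $\dim Y<\infty$, a solution of \eqref{flat} is determined by its value
at one point of $\Omega$, and \eqref{sh} attains all values. So assume the
second alternative, with $Y\neq0$.

\emph{Step 1: a power of $q$ kills $Y$, and each non-zero element of
$\g_{-1}$ acts injectively on $Y$.} The associated primes of $Y$ are
homogeneous and finite in number. The connected group $\mathrm{Spin}(n,\C)$
permutes them, so it fixes each one. They are non-zero as $Y$ is torsion.
The only proper invariant closed cones in $\C^n$ are the null cone and the
origin, and $q$ is irreducible since $n\geq3$. So each associated prime is
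$(q)$ or $\mathfrak m=(\xi_1,\dots,\xi_n)$.

The vectors killed by a power of $\mathfrak m$ form a finite dimensional
space. It is a $\g$-submodule, since $\mathfrak m^lv=0$ implies
$\mathfrak m^{l+2}Xv=0$ for $X\in\g$. It therefore vanishes, and $(q)$ is
the only associated prime. Both claims follow. Fix $k$ with $q^kY=0$.

\emph{Step 2: an equation for the leading term.} Let $\si\in E_r(Y)$, and
let $\si_r$ be its component of degree $r$. The component of degree $r+1$
of \eqref{flat} shows that $\si_r(x)$ is $R$-linear. The element
$\Delta\in D$ acts on $\wt Y$ as $q+\Theta$, where
\[
\Theta=2\,\xi\cdot\partial+\Delta
\]
and the derivatives act on the factor $C^\infty(\Omega)$. For $v\in Y_d$ we
have $(q+\Theta)^k\si v=\si(q^kv)=0$. Now $q$ commutes with $\Theta$, and
$q^k=0$. Expanding $\Theta^{2k-1}=((q+\Theta)-q)^{2k-1}$ we obtain
$\Theta^{2k-1}\si v=0$. The component of highest degree of this equation is
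\begin{equation}\label{killing}
(\xi\cdot\partial)^{2k-1}f=0,\qquad f=\si_r(\cdot)v:\Omega\to Y_{d+r}.
\end{equation}

\emph{Step 3: the equation has finite type.} The system \eqref{killing} is
homogeneous with constant coefficients. Its symbol at $\eta\in\C^n$ is
\[
(\xi\cdot\eta)^{2k-1}:Y_{d+r}\to Y_{d+r+2k-1},
\]
and by Step 1 this is injective for every $\eta\neq0$. The cokernel of the
transposed polynomial matrix is thus supported at $\eta=0$. By the
Nullstellensatz it is killed by all monomials of some degree $c$. This means
that $\partial^\alpha f=0$ whenever $|\alpha|=c$, so $f$ is a polynomial of
degree less than $c$.

Apply this to a finite set of homogeneous generators $v$, on which the
$R$-linear map $\si_r$ is determined. We find that $E_r(Y)/E_{r-1}(Y)$ is
finite dimensional. Differentiation preserves the solutions of \eqref{flat},
so we also find that $\partial^\alpha E_r(Y)\subset E_{r-1}(Y)$ for large
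$|\alpha|$. By induction on $r$, the space $E_r(Y)$ is finite dimensional
and its elements are polynomial in $x$.

\emph{Step 4: $\ad$-finiteness.} For $X\in\g$ the family $\si_X$ takes
values in $\g$. So it lies in $E_1(Y)$, and its component of degree $1$ is
multiplication by an element of $\g_{-1}$ depending on $x$. This commutes
with $\si_r(x)$, whence $[\si_X,E_r(Y)]\subset E_r(Y)$. Evaluating at $0$,
we see that $\{\si(0):\si\in E_r(Y)\}$ is finite dimensional and
$\ad\g$-stable. Thus $h=\si(0)$ lies in $\cH(Y,Y)$, and $\si=\si_h$.
\end{proof}

By Lemma \ref{table} the theorem applies to $T$ for every $P$. With Lemma
\ref{dict} this gives
\begin{equation}\label{sandwich}
U/\Ann T\ \subset\ \bA(P)^{\rm op}\ \subset\ \cH(T,T).
\end{equation}

\section{Algebra of symmetries}\label{algebra}

It remains to compare the terms of \eqref{sandwich}. Call a module $Y$
\emph{Kostant positive} if $U\to\cH(Y,Y)$ is surjective.

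\subsection{Results from category $\cO$}
Let $\Mb(\nu)$ be the ordinary Verma module. We use the following standard
facts; see \cite{BG}, \cite[Chapters 5 and 6]{Ja} and \cite[Chapter 7]{Hu}.

(F1) Let $\nu$ be dominant, meaning that $\langle\nu,\alpha^\vee\rangle$ is
not a negative integer for any positive root $\alpha$. Then for every
quotient $Y$ of $\Mb(\nu)$ we have
$U/\Ann Y=\cH(Y,Y)=\cH(\Mb(\nu),Y)$ \cite[6.9]{Ja}.

In the other facts $\la$ is regular dominant integral, with infinitesimal
character $\chi$, and $\cO_\la$ is its block.

(F2) Consider the Harish-Chandra bimodules on which the centre acts by
$\chi$ on the right and by generalised character $\chi$ on the left. The
functor $H\mapsto H\otimes_U\Mb(\la)$ is an equivalence from these to
$\cO_\la$, with inverse $\cH(\Mb(\la),\cdot)$. It takes $\End L(\la)$ to
$L(\la)$. For simple $Y,Y'\in\cO_\la$, $\cH(Y,Y')$ is such a bimodule.

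(F3) Let $\psi_j$ be translation from $\la$ to a dominant integral weight
$\mu$ with stabiliser $\{1,s_j\}$. Let $\theta_j=\psi_j^*\psi_j$, where
$\psi_j^*$ is the two-sided adjoint. These functors are exact, and
$\psi_j\Mb(\la)=\Mb(\mu)$. Call $s_j$ a \emph{descent} of $w$ if $ws_j<w$.
In that case $\psi_jL(w\la)=L(w\mu)$, and $L(ws_j\la)$ is a composition
factor of $\theta_jL(w\la)$. Otherwise $\psi_jL(w\la)=0$. If
$w=s_{j_1}\cdots s_{j_l}$ is reduced, then
$\theta_{j_l}\cdots\theta_{j_1}\Mb(\la)$ is projective and has the
projective cover of $L(w\la)$ as a summand. Finally
$[\theta_j\Mb(w\la)]=[\Mb(w\la)]+[\Mb(ws_j\la)]$.

(F4) An inclusion $\Ann Y\subset\Ann Y'$ persists when a translation functor
is applied to both modules. In particular $\psi_jY=0$ then implies
$\psi_jY'=0$.

\subsection{The simple torsion modules}
Let $n=2m$, so that the Dynkin diagram is a simply laced tree. For $j\in J$
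the only descent of $w_j$ is $s_j$. For $j,k\in J$ let $w_{jk}$ be the
product of the simple reflections along the path from $j$ to $k$. Thus
$w_{jk}=s_j\cdots s_k$ and $w_{jj}=s_j$. Let
$\theta_{jk}=\theta_k\cdots\theta_j$ be the corresponding functor, and put
\[
X_{jk}=\cH(L_j,L_k)\otimes_U\Mb(\la).
\]
Comparing such a module with a quotient of $\Mb(\la)$ is an established
method for Kostant's problem \cite{KM,Ma}. The elements $w_{jk}$ form the
cell studied in \cite{Lu}. For $n=4$, the positivity statement in
Proposition \ref{kostant} below falls within the results of \cite{MMM}.

\begin{lemma}\label{factors}
Every composition factor of $X_{jk}$ is $L(\la)$ or $L(w_{jk}\la)$. The
first has multiplicity $\delta_{jk}$. The second has multiplicity at most
\[
d_{jk}=\dim\Hom_\g(\theta_{jk}L_j,L_k),
\]
and $X_{jk}\neq0$ if $d_{jk}\neq0$.
\end{lemma}

\begin{proof}
Let $L(w\la)$ be a composition factor with $w\neq1$. It is killed by
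$\Ann L_k$, so by (F4) the only descent of $w$ is $s_k$.

Let $y$ be an initial segment of a reduced word for $w$. By (F3), $L(y\la)$
is a factor of $\theta L(w\la)$ for some composite $\theta$ of the functors
$\theta_i$. By (F4) it is killed by $\Ann\theta L_k$. The ideal
$\Ann L(y\la)$ is prime, so it contains the annihilator of some composition
factor of $\theta L_k$. Since $\theta L_k$ is a torsion module in
$\cO^{\mathfrak p}$, this factor is $L_i$ with $i\in J\cup\{0\}$. By (F4)
again, $y$ has at most one descent.

As this holds for all $y$, the element $w$ has a unique reduced word. Such a
word has no adjacent commuting letters and no three consecutive letters of
the form $sts$. So it traces a path in the Dynkin diagram without
backtracking, and this path ends at $k$.

We show that the path starts at $j$. The bimodule $\cH(L_j,L_k)$ is killed
on the right by $\Ann L_j$, and it is generated as a right module by a
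finite dimensional $\ad$-stable subspace $F$. Hence $X_{jk}$ is a quotient
of $F\otimes Y$, where $Y=\Mb(\la)/(\Ann L_j)\Mb(\la)$. Let $i\neq j$. By
(F4), $\Ann L_j$ does not kill $L(s_i\la)$, so the submodule $\Mb(s_i\la)$
of $\Mb(\la)$ maps to zero in $Y$. The $i$th negative simple root vector
therefore acts locally nilpotently on $Y$, hence on $X_{jk}$ and on
$L(w\la)$. This forces $s_iw>w$. So $w$ starts with $s_j$, and $w=w_{jk}$.

For the multiplicities, let $\theta$ be the identity or $\theta_{jk}$, and
put $U_\la=U/\Ann\Mb(\la)$. The functor $\theta$ is defined on all
$U_\la$-modules, is exact and commutes with direct sums. So it is tensoring
with the Harish-Chandra bimodule $\theta U_\la$. By adjunction and (F2),
\[
\Hom_\g(\theta L_j,L_k)
=\Hom_{U\text{-}U}\bigl(\theta U_\la,\cH(L_j,L_k)\bigr)
=\Hom_\g(\theta\Mb(\la),X_{jk}).
\]
The module $\Mb(\la)$ is the projective cover of $L(\la)$, and
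$\theta_{jk}\Mb(\la)$ has that of $L(w_{jk}\la)$ as a summand. The remaining
assertions follow.
\end{proof}

\begin{proposition}\label{kostant}
For $j\in J$ the module $L_j$ is Kostant positive, and $\Ann L_j=I_j$. The
algebra $U/I_j$ has exactly one non-zero proper ideal, with quotient
$\End L_0$.
\end{proposition}

\begin{proof}
We have $d_{jj}=\dim\End_\g(\psi_jL_j)=1$, so $X_{jj}$ has length at most
two. The sub-bimodule $U/\Ann L_j$ of $\cH(L_j,L_j)$ corresponds under (F2)
to a non-zero quotient of $\Mb(\la)$. This quotient is not $L(\la)$, since
$U/\Ann L_j$ is infinite dimensional. So it is all of $X_{jj}$, and it has
top $L(\la)$ and socle $L(s_j\la)$. This proves positivity and determines
the ideals of $U/\Ann L_j$. Finally $I_j$ contains $\Ann L_j$ and has
infinite codimension, so the two are equal.
\end{proof}

\begin{lemma}\label{wall}
If $P$ is of type {\rm(II)}, then $N$ is Kostant positive.
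\end{lemma}

\begin{proof}
Let $\mu$ be the dominant weight in the Weyl orbit of $(a|b)$. Its
stabiliser is $\{1,s_j\}$ for some $j\in J$, and $(a|b)=w_j\mu$. Taking
$\la=\mu+\rho$, we have $N=\psi_jL_j$.

The functor $\psi_j$ is given by tensoring with a finite dimensional module
$F$ and projecting to the infinitesimal character of $\mu$. By (F1) the algebra
\[
\Lambda=\End F\otimes U_\la=\cH\bigl(F\otimes\Mb(\la),F\otimes\Mb(\la)\bigr)
\]
acts faithfully on $F\otimes\Mb(\la)$, a module of finite length. So the
centre of $U$, acting diagonally, has finite dimensional image in $\Lambda$.
This image contains an idempotent $e$ which projects $F\otimes Y$ onto
$\psi_jY$ for every $U_\la$-module $Y$. Then
$e\Lambda e=\cH(\Mb(\mu),\Mb(\mu))$, and by (F1) the diagonal action of $U$
maps onto this algebra.

By Proposition \ref{kostant}, $\Lambda$ maps onto
$\End F\otimes\cH(L_j,L_j)=\cH(F\otimes L_j,F\otimes L_j)$. Hence
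$e\Lambda e$ maps onto $\cH(N,N)$, and therefore so does $U$.
\end{proof}

\subsection{Operators not of Maxwell type}
For these operators $T$ is Kostant positive. Indeed, for type (I) and for
domain $V_0$ the highest weight of $N$ is dominant, and (F1) applies. Type
(II) is Lemma \ref{wall}. In the other cases $T$ is zero or some $L_j$. So
\eqref{sandwich} becomes
\begin{equation}\label{equal}
\bA(P)^{\rm op}=U/\Ann T=\cH(T,T),
\end{equation}
and $U\to\bA(P)$ is surjective.

\begin{proof}[Proof of Theorem \ref{main}]
Condition (b) means that $N=T$, and Lemma \ref{table} lists these cases.
None is of Maxwell type, so (a) follows from \eqref{equal}, and (c) from
Theorem \ref{finite}. The converses are Lemma \ref{infinite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
Parts (ii), (iii) and (iv) follow from \eqref{equal}, Lemma \ref{table} and
Proposition \ref{kostant}, once we check that $\Ann N=I_1$ for
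$P:V_0\to V_n$. By (F1) and (F2), $U/\Ann N$ is a bimodule of length two. It
maps onto $U/I_1$, which also has length two, so they coincide.

For (i) we use standard facts on primitive ideals \cite[Chapters 5 and
10]{Ja}. The module $N$ is simple, and as it is torsion its Gelfand--Kirillov
dimension is at most $n-1$. So that of $U/\Ann N$ is at most $2n-2$, the
dimension of the minimal non-zero nilpotent orbit of $\g$. A strictly larger
primitive ideal has a quotient of smaller dimension. Its associated variety
is then $\{0\}$, so it has finite codimension. This is impossible, as
$(a|b)$ is non-integral or singular. Hence $\Ann N$ is maximal, and so is
$\ker\pi=(\Ann N)^t$. There is only one maximal ideal with a given
infinitesimal character.
\end{proof}

\subsection{Operators of Maxwell type}
Now $T=L_+\oplus L_-$. By Proposition \ref{kostant},
\[
\cH(T,T)=U/I_+\oplus U/I_-\oplus C_+\oplus C_-,\qquad C_\pm=\cH(L_\pm,L_\mp).
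\]
Let $A_0\subset U/I_+\oplus U/I_-$ consist of the pairs whose two entries
have the same image in $\End L_0$. The next result completes the proof of
Theorem \ref{gauge}.

\begin{theorem}\label{maxwell}
Let $P$ be of Maxwell type. The bimodules $C_\pm$ are simple and infinite
dimensional, the image of $U$ in $\cH(T,T)$ is $A_0$, and
\[
\bA(P)^{\rm op}=A_0\oplus C_+\oplus C_- .
\]
\end{theorem}

\begin{proof}
The arguments are symmetric in the two signs.

\emph{Step 1: $C_+$ is simple.} The last formula of (F3) carries over to
generalised Verma modules when both weights are highest weights of such
modules. Also $\theta_+L_-=0$ and $\theta_{m-1}L_\pm=0$. Using Proposition
\ref{known} we get
\begin{align*}
[\theta_+L_+]&=\theta_+([M_+]-[M_-])\\
&=[M_+]+[M_{m-1}]-[M_-]-[M_{m+1}]=2[L_+]+[L_{m-1}],\\
[\theta_{m-1}L_{m-1}]&=\theta_{m-1}([M_{m-1}]-[M_{m+1}])\\
&=[M_{m-1}]+[M_{m-2}]-[M_{m+1}]-[M_{m+2}]\\
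&=2[L_{m-1}]+[L_{m-2}]+[L_+]+[L_-].
\end{align*}
Hence $\psi_-\theta_{m-1}\theta_+L_+\cong\psi_-L_-$, and adjunction gives
$d_{+-}=1$. By Lemma \ref{factors}, $X_{+-}=L(s_+s_{m-1}s_-\la)$. So $C_+$
is simple and infinite dimensional.

\emph{Step 2: the image of $U$.} Put $I'=\Ann(N/L_+)$. The composition
factors of $N/L_+$ are $L_{m-1}$, $L_-$ and $L_{m+2}$. The only descents of
$w_{m-1}$, $w_-$ and $w_{m+2}$ are $s_{m-1}$, $s_-$ and $s_{m-1}$
respectively. So $\psi_+(N/L_+)=0$, and by (F4) we have $I'L_+\neq0$. On the
other hand $I'L_-=0$. Thus the image of $U$ contains the minimal ideal of
$U/I_+$, placed in the first summand, and likewise that of $U/I_-$. This
image lies in $A_0$ and maps onto $\End L_0$, so it equals $A_0$.

\emph{Step 3: the chiral maps come from symmetries.} Let $h\in C_+$ and
$u\in I'$. Since $uN\subset L_+$, the composition
\[
N\xrightarrow{\ u\ }L_+\xrightarrow{\ h\ }L_-\subset N
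\]
is defined, and it lies in $\cH(N,N)$. By Section \ref{cons} it gives a
symmetry. Its restriction to $T$ is $hu$ on $L_+$ and zero on $L_-$. As
$I'L_+=L_+$, the sub-bimodule $C_+I'$ is non-zero, so it equals $C_+$.
Therefore $\bA(P)^{\rm op}$ contains $A_0\oplus C_+\oplus C_-$.

\emph{Step 4: there is nothing else.} The quotient of $\cH(T,T)$ by
$A_0\oplus C_+\oplus C_-$ is the simple bimodule $\End L_0$. If
$\bA(P)^{\rm op}$ were larger, it would be all of $\cH(T,T)$, and so would
contain the projection onto $L_+$. There would then be $\si\in E(N)$ with
\begin{equation}\label{proj}
\si\iota_+=\iota_+,\qquad\si\iota_-=0,
\end{equation}
where $\iota_\pm:\wt L_\pm\to\wt N$ are induced by \eqref{iota}.

By Proposition \ref{known} and the proof of Lemma \ref{table} we have free
$R$-resolutions of length $m\geq2$,
\begin{gather*}
0\to M_n\to\dots\to M_{m+1}\to M_\pm\to L_\pm\to0,\\
0\to M_n\to\dots\to M_{m+1}\to M_{m-1}\to N\to0 .
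\end{gather*}
The embedding $\iota_\pm$ lifts to a chain map which is a non-zero multiple
of the identity on $M_{m+1},\dots,M_n$. Applying $D\otimes_R$ gives free
$D$-resolutions. Hence both maps
\[
\iota_\pm^*:\Ext^m_D(\wt N,D)\to\Ext^m_D(\wt L_\pm,D)
\]
are isomorphisms. These groups are the cokernel of
$\Hom_R(M_{n-1},D)\to\Hom_R(M_n,D)$. This map is left multiplication by a
matrix with entries in $\mathfrak m$. We have $1\notin\sum_i\partial_iD$,
because the formal adjoint of any element of this sum kills constants. So
the cokernel is non-zero. But \eqref{proj} says that $\si^*$ is both the
identity and zero on it, a contradiction.
\end{proof}

Step 4 is a general form of a familiar fact: the duality rotation of a
Maxwell field is not induced by a differential operator on its potential.

\subsection{Multiplicities}

\begin{proof}[Proof of Theorem \ref{mult}]
Here $N=T$, and $V$ and $W$ have equal rank. For $V_0\to V_1$ and
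$V_\pm\to V_{m+1}$ the map $M(W)\to M(V)$ has a non-zero kernel and a torsion
cokernel, so the ranks differ. Thus $P$ is of type (I) or (II), or it is
$V_0\to V_n$. In each case $M(W)$ is simple and the sequence
\[
0\to M(W)\to M(V)\to N\to0
\]
is exact. The highest weight of $M(V)$ is maximal in its block of
$\cO^{\mathfrak p}$. So $M(V)$ is projective in $\cO^{\mathfrak p}$
\cite[9.8]{Hu}, and $\Hom_\g(M(V),M(V'))=0$ for irreducible $V'\not\cong V$.

The anti-isomorphism $\cA(P)\to\cH(N,N)$ takes $\cL_X$ to $-X$, so it
intertwines the adjoint actions. Hence $\cA(P)$ is locally finite, and $F$
has multiplicity $\dim\Hom_\g(N,F^*\otimes N)$. The module $F^*\otimes N$ is
torsion, while $M(W)$ is simple and torsion free. So there is no non-zero
map from the latter to the former, and the multiplicity equals
$\dim\Hom_\g(M(V),F^*\otimes N)$. By projectivity this is
\[
\dim\Hom_\g\bigl(M(V),F^*\otimes M(V)\bigr)
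-\dim\Hom_\g\bigl(M(V),F^*\otimes M(W)\bigr).
\]
Now $F^*\otimes M(W)$ is filtered by the modules $M(V')$, where $\V'$ runs
through the irreducible $\g_0$-summands of $F\otimes\W$. So the second term
is $\dim\Hom_{\g_0}(F\otimes\W,\V)$. The first is treated in the same way.
\end{proof}

\end{document}
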